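\documentclass[12pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THMA}{Theorem A}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\s}{\subseteq}
\newcommand{\bks}{\setminus}
\newcommand{\br}{\blacktriangleright}
\newcommand{\osq}{{\setlength{\fboxsep}{0.6pt}\fbox{$\clubsuit$}}}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\ch}{CH}

\begin{document}
\title[A short construction of the Ostaszewski square]{A short construction of the Ostaszewski square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
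Let $\lambda$ be an uncountable cardinal such that $\square_\lambda$ holds and $2^\lambda=\lambda^+$.
We give a short, self-contained construction of Rinot's Ostaszewski square,
a $\square_\lambda$-sequence whose clubs pass, point by point, through any prescribed sequence of fewer than $\lambda$ unbounded subsets of $\lambda^+$.

One argument covers both limit and successor cardinals, and $\lambda^{<\lambda}=\lambda$ is not assumed.
The proof does not rely on diamond sequences, club guessing, walks on ordinals, or the Engelking--Kar{\l}owicz theorem.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection*{Background and results}
Following Jensen \cite{jensen}, call $\langle C_\alpha\mid\alpha<\lambda^+\rangle$ a \emph{$\square_\lambda$-sequence} if,
whenever $\alpha<\lambda^+$ is a limit ordinal, $C_\alpha$ is closed and unbounded in $\alpha$, $\otp(C_\alpha)\le\lambda$,
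and $C_\beta=C_\alpha\cap\beta$ for each accumulation point $\beta$ of $C_\alpha$.
The principle $\square_\lambda$ says that there is such a sequence.
Rinot discovered that the non-accumulation points of these clubs can be made to do a great deal of guessing.

\begin{defn}[Rinot, {\cite[Definition 1.3]{ost}}]\label{defost}
The \emph{Ostaszewski square}, $\osq_\lambda$, holds if some $\square_\lambda$-sequence $\langle C_\alpha\mid\alpha<\lambda^+\rangle$ has the following property.
Given unbounded sets $A_n\s\lambda^+$ for $n<\lambda$, a club $D\s\lambda^+$, and a limit ordinal $\eta<\lambda$,
one can find $\beta<\lambda^+$ with $\otp(C_\beta)=\eta$ such that, for each $n<\eta$:
\begin{enumerate}
\item[(a)] $C_\beta(n+1)\in A_n$;
\item[(b)] the open interval $(C_\beta(n),C_\beta(n+1))$ meets $D$.
\end{enumerate}
\end{defn}

The principal theorem of \cite{ost} derives this from Jensen's principle and cardinal arithmetic.

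\begin{thm}[Rinot, {\cite[Theorem B]{ost}}]\label{rinot}
Let $\lambda$ be an uncountable cardinal with $\lambda^\lambda=\lambda^+$.
If $\lambda$ is a successor, assume also that $\lambda^{<\lambda}=\lambda$.
Then $\square_\lambda$ implies $\osq_\lambda$.
\end{thm}

The original proof consists of two arguments.
Both begin by splitting a square sequence into independent parts and making each part guess clubs.
For limit $\lambda$, coherent injections coming from walks on ordinals are then combined with the method of Shelah's diamond theorem \cite{sh922}.
This produces a square with built-in diamond, which is finally converted into an Ostaszewski square.
For successor $\lambda$, the guesses are supplied by the Engelking--Kar{\l}owicz theorem, which accounts for the extra hypothesis.

Brodsky and Rinot later developed these methods much further.
In \cite{micro}, they derive instances of their proxy principle from $\square_\lambda$ and $2^\lambda=\lambda^+$.
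In \cite{dist}, they build a theory of postprocessing functions, and Theorem~1 of that paper is a weak-square counterpart of Theorem~\ref{rinot}, for regular $\eta$.
Neither result assumes $\lambda^{<\lambda}=\lambda$.

Our purpose is to give a direct proof of the following.

\begin{THMA} If $\lambda$ is an uncountable cardinal and $2^\lambda=\lambda^+$, then $\square_\lambda$ implies $\osq_\lambda$.
\end{THMA}
\begin{note} As $\lambda^\lambda=2^\lambda$, this contains both cases of Theorem~\ref{rinot}.
\end{note}

The proof consists of one diagonalization and one modification of the given square sequence.
It uses only the pigeonhole principle and elementary facts about clubs and closure points.
Two observations make this possible.

The first is that guesses may be attached to the \emph{gaps} of $C_\alpha$, that is, to its pairs of consecutive points, and that a gap may be allowed to abstain.
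A guess that depends only on the two ends of a gap is automatically coherent, so no coherent injections or diamond sequences have to be built.
A gap that is too short to contain a correct guess abstains and is discarded, so no preliminary club guessing is needed.

The second is that a single ordinal $\tau<\lambda$ can serve as the stage of the diagonalization,
as a bound on the number of gaps, and as a bound on the number of candidate guesses in each gap.
The diagonalization then ends at a closure point, whether $\lambda$ is a successor, inaccessible or singular.

The other ingredients are borrowed.
Coding $\lambda$ many counterexamples into one object, while eliminating the candidates that have already erred, is Shelah's idea \cite{sh922}.
His proof was streamlined by Komj\'ath (see \cite[\S1]{survey}) and by Rinot \cite{relative}.
Cutting the clubs according to their order-types is taken from \cite{ost}, where it is traced to Abraham, Shelah and Solovay \cite{sh221}.
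Placing new points inside gaps, and completing a bounded set by a tail of the old club, also appear in \cite{ost}, and are among the postprocessing operations of \cite{dist}.
No result of these papers is used in the proof of Theorem~A.

\subsection*{Organization of this paper}
Section~\ref{sec2} contains the diagonalization, and Section~\ref{sec3} contains the modification of the square sequence.
Theorem~A is deduced in Section~\ref{sec4}. Section~\ref{sec5} comments on its scope.

\subsection*{Notation and Conventions}
Limit ordinals are nonzero. The letters $i,j,m,n$ range over ordinals, and $(a,b)$, $[a,b)$, $(a,b]$ are intervals of ordinals.
For a set of ordinals $X$, we write $X(i)$ for the value at $i$ of its increasing enumeration, so that $X(0)=\min(X)$.
We put $\acc^+(X):=\{\beta<\sup(X)\mid \sup(X\cap\beta)=\beta>0\}$ and $\acc(X):=X\cap\acc^+(X)$.

Throughout Sections \ref{sec2} and \ref{sec3}, $\lambda$ is an uncountable cardinal and $\langle C_\alpha\mid\alpha<\lambda^+\rangle$ is a fixed, arbitrary $\square_\lambda$-sequence.
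For a limit $\alpha<\lambda^+$ and $i<\otp(C_\alpha)$, we abbreviate
$$\alpha_i:=C_\alpha(i).$$
In the same way, $\delta_i$ stands for $C_\delta(i)$.

\section{Prediction in the gaps}\label{sec2}

\begin{defn}
A \emph{target} is a function $f$ that assigns to each $a<\lambda^+$ a map $f(a):\lambda\rightarrow(a,\lambda^+)$.

A \emph{predictor} is a function $F$ that assigns to \emph{some} pairs $a<b<\lambda^+$ a map $F(a,b):\lambda\rightarrow(a,b)$.
For a predictor $F$, an ordinal $\theta<\lambda$ and a limit $\alpha<\lambda^+$, let
$$I(F,\theta,\alpha):=\{i\in[\theta,\otp(C_\alpha))\mid \langle\alpha_i,\alpha_{i+1}\rangle\in\dom(F)\}.$$
\end{defn}

\begin{defn}\label{good}
Let $\theta,\tau<\lambda$, and let $F$ be a predictor.
The pair $\langle\tau,F\rangle$ is \emph{$\theta$-good} if for every target $f$ there is a limit $\alpha<\lambda^+$ such that:
\begin{enumerate}
\item $\theta<\otp(C_\alpha)\le\tau$;
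\item $\otp(I(F,\theta,\alpha))\ge\theta$;
\item $F(\alpha_i,\alpha_{i+1})=f(\alpha_i)$ for all $i\in I(F,\theta,\alpha)$.
\end{enumerate}
\end{defn}

In words: from position $\theta$ onwards, at least $\theta$ gaps of $C_\alpha$ make a guess, and all of these guesses are correct.

\begin{lemma}\label{predict} If $2^\lambda=\lambda^+$, then there is a $\theta$-good pair for every $\theta<\lambda$.
\end{lemma}
\begin{proof}
By a \emph{matrix} we mean a sequence $M=\langle M(\sigma)\mid\sigma<\lambda\rangle$ of maps from $\lambda$ to $\lambda^+$.
There are $(\lambda^+)^\lambda=\lambda^+$ matrices. List them as $\langle N_\gamma\mid\gamma<\lambda^+\rangle$, starting with the zero matrix.
For $0<b<\lambda^+$, let $\mathcal M_b$ consist of those $N_\gamma$, $\gamma<b$, whose entries are all below $b$.
The sets $\mathcal M_b$ increase with $b$, and every matrix belongs to one of them.
Fix enumerations, with repetitions allowed:
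$$\mathcal M_b=\{M_{b,j}\mid j<\lambda\}.$$

Suppose that no pair is $\theta$-good. We define predictors $F^\tau$ and targets $f^\tau$ by recursion on $\tau<\lambda$.
At stage $\tau$, call $j$ a \emph{$\tau$-candidate} for the pair $a<b$ if:
\begin{itemize}
\item $j<\tau$;
\item $M_{b,j}(\sigma)=f^\sigma(a)$ for all $\sigma<\tau$;
\item $M_{b,j}(\tau)$ takes its values in $(a,b)$.
\end{itemize}
If there is a $\tau$-candidate, take the least one, $j$, and put $F^\tau(a,b):=M_{b,j}(\tau)$. Otherwise, leave $F^\tau(a,b)$ undefined.
Then choose a target $f^\tau$ witnessing that $\langle\tau,F^\tau\rangle$ is not $\theta$-good.

When the recursion is over, each $a<\lambda^+$ has its own matrix
$$M^a:=\langle f^\sigma(a)\mid\sigma<\lambda\rangle.$$
We first find a club in which many gaps list the correct matrix early.

\begin{claim}\label{many} There are a limit $\delta<\lambda^+$ with $\otp(C_\delta)>\theta$, and an ordinal $\xi\in(\theta,\lambda)$, such that the following set has order-type at least $\theta$:
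$$K_\xi:=\{i\in[\theta,\otp(C_\delta))\cap\xi\mid M^{\delta_i}=M_{\delta_{i+1},j}\text{ for some }j<\xi\}.$$
\end{claim}
\begin{proof}
Choose $h:\lambda^+\rightarrow\lambda^+$ with $M^a\in\mathcal M_{h(a)}$ for all $a$, and let $E\s\lambda^+$ be the club of ordinals closed under $h$.
Thus $M^a\in\mathcal M_b$ whenever $(a,b)$ meets $E$.

Put $\nu:=|\theta+\omega|^+\le\lambda$ and $\delta:=E(\lambda\cdot\nu)$, where $\lambda\cdot\nu$ is the ordinal product.
Then $\cf(\delta)=\nu$, so $\otp(C_\delta)\ge\nu>\theta$.
Every nonempty final segment of $E\cap\delta$ has order-type $\lambda\cdot\nu>\otp(C_\delta)$, and hence $(E\cap\delta)\bks C_\delta$ is cofinal in $\delta$.
As $C_\delta$ is closed, it follows that
$$K:=\{i\in[\theta,\otp(C_\delta))\mid(\delta_i,\delta_{i+1})\cap E\neq\emptyset\}$$
is cofinal in $\otp(C_\delta)$. So $|K|\ge\nu$. By the choice of $E$, the set $K$ is covered by the increasing union $\bigcup_{\theta<\xi<\lambda}K_\xi$.

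If $\theta<\cf(\lambda)$, then the first $\theta$ elements of $K$ lie in a single $K_\xi$.
Otherwise, $\cf(\lambda)<\nu$, and since $\nu$ is regular, some $K_\xi$ has size at least $\nu$.
\end{proof}

Fix such $\delta$ and $\xi$. Next, we find a stage at which no relevant matrix makes its first mistake.

\begin{claim}\label{closure} There is a limit $\tau\in(\xi,\lambda)$ such that, for all $i<\min\{\tau,\otp(C_\delta)\}$ and $j<\tau$:
$$M_{\delta_{i+1},j}\restriction\tau=M^{\delta_i}\restriction\tau\quad\Longrightarrow\quad M_{\delta_{i+1},j}(\tau)=M^{\delta_i}(\tau).$$
\end{claim}
\begin{proof}
Put $\mu:=|\xi+\omega|^+\le\lambda$.
For $i,j<\mu$, let $\Delta(i,j)$ be the least $\sigma<\mu$ with $M_{\delta_{i+1},j}(\sigma)\neq M^{\delta_i}(\sigma)$.
If $i\ge\otp(C_\delta)$, or if there is no such $\sigma$, let $\Delta(i,j):=0$.
As $\mu$ is regular and uncountable, some limit $\tau\in(\xi,\mu)$ is closed under $\Delta$.
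A counterexample $i,j<\tau$ to the implication would have $\Delta(i,j)=\tau$, which is impossible.
\end{proof}

Fix such a $\tau$. Let $\alpha:=\delta_\tau$ if $\tau<\otp(C_\delta)$, and let $\alpha:=\delta$ otherwise.
By coherence, $C_\alpha$ is the initial segment of $C_\delta$ of order-type $\min\{\tau,\otp(C_\delta)\}$.
We check the clauses of Definition~\ref{good} for $\langle\tau,F^\tau\rangle$, $f^\tau$ and $\alpha$.

$\br$ Clause (1) holds because both $\tau$ and $\otp(C_\delta)$ exceed $\theta$.

$\br$ Let $i\in K_\xi$, as witnessed by $j<\xi$.
The entries of $M^{\delta_i}=M_{\delta_{i+1},j}$ lie in $(\delta_i,\delta_{i+1})$, so $j$ is a $\tau$-candidate for $\delta_i<\delta_{i+1}$.
Thus $K_\xi\s I(F^\tau,\theta,\alpha)$, and clause (2) holds.

$\br$ Let $i\in I(F^\tau,\theta,\alpha)$, and let $j$ be the least $\tau$-candidate for $\delta_i<\delta_{i+1}$.
Then $i,j<\tau$ and $M_{\delta_{i+1},j}\restriction\tau=M^{\delta_i}\restriction\tau$. By Claim~\ref{closure},
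$$F^\tau(\delta_i,\delta_{i+1})=M_{\delta_{i+1},j}(\tau)=M^{\delta_i}(\tau)=f^\tau(\delta_i),$$
so clause (3) holds as well.

This contradicts the choice of $f^\tau$.
\end{proof}

\section{The Ostaszewski square}\label{sec3}

\begin{lemma}\label{build} If there is a $\theta$-good pair for every $\theta<\lambda$, then $\osq_\lambda$ holds.
\end{lemma}
\begin{proof}
For each $\theta<\lambda$, fix a $\theta$-good pair $\langle\tau_\theta,F_\theta\rangle$. By clause (1), $\tau_\theta>\theta$.
Starting from $0$, iterate the map $\theta\mapsto\tau_\theta$, taking suprema at limit steps, until $\lambda$ is reached.
The values below $\lambda$ form a club $G\s\lambda$, in which the successor of each $\theta\in G$ is $\tau_\theta$.

We define a new sequence $\langle C^\bullet_\alpha\mid\alpha<\lambda^+\rangle$. If $\alpha$ is not a limit, let $C^\bullet_\alpha:=\emptyset$.
If $\alpha$ is a limit, then $\epsilon:=\otp(C_\alpha)$ falls under exactly one of two cases.

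$\br$ (Case I) $\sup(G\cap\epsilon)=\epsilon$. Put $C^\bullet_\alpha:=\{\alpha_i\mid i\in G\cap\epsilon\}$.

$\br$ (Case II) $\epsilon\in(\theta,\tau_\theta]$ for a unique $\theta\in G$.
Let $\langle i_n\mid n<\ell\rangle$ enumerate $I(F_\theta,\theta,\alpha)$ in increasing order.
From the $n$th guess, we take the $n$th value:
$$x_n:=F_\theta(\alpha_{i_n},\alpha_{i_n+1})(n)\in(\alpha_{i_n},\alpha_{i_n+1}).$$
Then we put:
\begin{itemize}
\item $X_\alpha:=\{\alpha_\theta\}\cup\{x_n\mid n<\ell\}$;
\item $Y_\alpha:=X_\alpha\cup(C_\alpha\bks\sup(X_\alpha))$;
\item $C^\bullet_\alpha:=Y_\alpha\cup\acc^+(Y_\alpha)$.
\end{itemize}

\begin{claim}\label{coherent} $\langle C^\bullet_\alpha\mid\alpha<\lambda^+\rangle$ witnesses $\square_\lambda$.
\end{claim}
\begin{proof}
Let $\alpha<\lambda^+$ be a limit. In both cases, $C^\bullet_\alpha$ is a club in $\alpha$.
It is a subset of $C_\alpha$ in Case~I, and has size at most $|\tau_\theta|<\lambda$ in Case~II. So its order-type is at most $\lambda$.
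Now let $\beta\in\acc(C^\bullet_\alpha)$.

$\br$ In Case~I, $\beta=\alpha_e$ for a limit $e$ with $\sup(G\cap e)=e$.
So $C_\beta=C_\alpha\cap\beta$ has order-type $e$, the ordinal $\beta$ also falls under Case~I, and $C^\bullet_\beta=C^\bullet_\alpha\cap\beta$.

$\br$ In Case~II, $\beta\in\acc^+(Y_\alpha)$. The set $Y_\alpha$ begins at $\alpha_\theta$ and has at most two points in each interval $[\alpha_i,\alpha_{i+1})$.
Hence $\beta=\alpha_e$ for a limit $e\in(\theta,\epsilon)$.
So $C_\beta=C_\alpha\cap\beta$, and $\beta$ falls under Case~II with the same $\theta$.
It follows that $I(F_\theta,\theta,\beta)=I(F_\theta,\theta,\alpha)\cap e$ and $X_\beta=X_\alpha\cap\beta$.

If $\sup(X_\alpha)<\beta$, then $X_\beta=X_\alpha$, and so $Y_\beta=Y_\alpha\cap\beta$.
Otherwise, $Y_\alpha\cap\beta=X_\beta$. This set is cofinal in $\beta$, and so again $Y_\beta=X_\beta=Y_\alpha\cap\beta$.
Taking closures in $\beta$ gives $C^\bullet_\beta=C^\bullet_\alpha\cap\beta$.
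\end{proof}

\begin{claim} $\langle C^\bullet_\alpha\mid\alpha<\lambda^+\rangle$ has the guessing property of Definition~\ref{defost}.
\end{claim}
\begin{proof}
Let $\langle A_n\mid n<\lambda\rangle$, $D$ and $\eta$ be given. Define a target $f$ by
$$f(a)(n):=\min\{x\in A_n\mid(a,x)\cap D\neq\emptyset\}.$$
Pick $\theta\in G$ above $\eta$, and let $\alpha$ satisfy clauses (1)--(3) of Definition~\ref{good} for $\langle\tau_\theta,F_\theta\rangle$ and $f$.
By (1), $\alpha$ falls under Case~II with this $\theta$; we use the notation of that case.
By (2), $\ell\ge\theta>\eta$. By (3), for every $n<\ell$,
\begin{equation}\tag{$*$}\label{hit}
x_n\in A_n\quad\text{and}\quad(\alpha_{i_n},x_n)\cap D\neq\emptyset.
\end{equation}

For $n\le\ell$, let $y_n:=\sup(\{\alpha_\theta\}\cup\{x_m\mid m<n\})$. This sequence is continuous, and
$$y_n\le\alpha_{i_n}<x_n=y_{n+1}\quad\text{for all }n<\ell.$$
Since $Y_\alpha$ and $X_\alpha$ agree below $\sup(X_\alpha)=y_\ell$, we have $C^\bullet_\alpha(n)=y_n$ for all $n<\ell$.

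Let $\beta:=y_\eta$. As $\eta$ is a limit, $\beta\in\acc(C^\bullet_\alpha)$, and Claim~\ref{coherent} gives $C^\bullet_\beta=\{y_n\mid n<\eta\}$.
This set has order-type $\eta$, and it satisfies (a) and (b) by \eqref{hit}.
\end{proof}

The two claims together prove the lemma.
\end{proof}

\section{Putting the pieces together}\label{sec4}

\begin{THMA} If $\lambda$ is an uncountable cardinal and $2^\lambda=\lambda^+$, then $\square_\lambda$ implies $\osq_\lambda$.
\end{THMA}
\begin{proof} Fix any $\square_\lambda$-sequence. Lemma~\ref{predict} supplies a $\theta$-good pair for every $\theta<\lambda$, and Lemma~\ref{build} then yields $\osq_\lambda$.
\end{proof}

\section{Remarks}\label{sec5}

\begin{remark}
It is asked in \cite[\S6]{ost} whether $\osq_\lambda$ entails $\lambda^{<\lambda}=\lambda$ when $\lambda$ is a successor. It does not.
After adding $\aleph_2$ Cohen reals to $L$, the principle $\square_{\aleph_1}$ still holds and $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
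By Theorem~A, $\osq_{\aleph_1}$ holds in this model, while $\ch$ fails.
In view of the closely related results of \cite{micro,dist}, we claim no priority for removing the hypothesis. The contribution of this paper is the proof.
\end{remark}

\begin{remark}
The argument stays below order-type $\lambda$, since Claim~\ref{closure} needs a regular cardinal $\mu\le\lambda$ above all the positions and indices involved.
For regular $\lambda$, guessing at order-type $\lambda$ does not in general follow from $\textsf{GCH}+\square_\lambda$; see \cite[\S6]{ost}.
For singular $\lambda$ more is true: Rinot \cite{inside} showed that $\square_\lambda+\diamondsuit(\lambda^+)$ is equivalent to the full square with built-in diamond.
That theorem is not reproved here.
\end{remark}

\end{document}
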